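# A maximum principle for $P$-ordinary vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcil proved that the Bushnell–Kutzko type of a $P$-ordinary automorphic representation of a unitary group occurs exactly once in its $P$-ordinary subspace. We give an elementary proof. The main point is that an ordinary vector in an induced representation is determined by its value at $1$. We prove this by writing down the Hecke eigenvalue equation at a point where the vector is $p$-adically largest.

## 1. Introduction

**Known results.** Hida [Hi] proved that ordinary vectors for a Borel subgroup are unique up to scalars; see also [EHLS, Lemma 8.3.2]. Marcil [M1, Theorems 3.10 and 3.13] extended this to a parabolic subgroup $P$, for local components embedded in the induction of a supercuspidal representation $\sigma$ of the Levi factor. He showed that $P$-ordinary vectors are determined by their values at $1$, and that the type of $\sigma$ occurs exactly once among them. His proof has three ingredients:

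1. the isomorphism between the Jacquet module and the space on which the Hecke operators are invertible;
2. the Bernstein–Zelevinsky geometric lemma, which filters the Jacquet module by double cosets in the Weyl group;
3. a regularity argument from [EHLS], which excludes all graded pieces but one.

The sequel [M2] keeps the supercuspidality hypothesis and the geometric lemma. For regular algebraic conjugate self-dual cuspidal representations of $\mathrm{GL}_n$, Hevesi [He, §4] proved that the $P$-ordinary part is irreducible without a supercuspidality hypothesis. He also works through the Jacquet module, following Emerton and Breuil–Ding [BD, §4.3].

**What is new.** We replace all three ingredients by one inequality, Proposition 2. Its proof consists of a comparison of minors, the computation of one matrix entry, and a count of orbits. It uses no Jacquet module, filtration, Bruhat decomposition or Weyl group.

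We recover both of Marcil's theorems under his hypotheses (Theorem B). We also obtain the whole ordinary space at every level $r\ge1$ (Theorem A), so his condition "$r\gg0$" becomes explicit. In addition, we justify a normalization of $\sigma$ that [M1] treats as automatic (Lemma 3).

**What is assumed.** Theorem A uses the Iwasawa decomposition, Schur's lemma, admissibility, and the fact that supercuspidal matrix coefficients have compact support modulo the centre [C]. Theorem B also uses the two facts by which [M1] defines its terms, namely supercuspidal support and the type of a supercuspidal representation. They are stated in §5, and neither concerns ordinary vectors.

**Related ideas.** Divisibility of Hecke operators by $p$ away from one Bruhat cell is familiar from computations of ordinary parts with torsion coefficients [E], [CN, §2.3]. For $p$-adic estimates on matrix coefficients see [D]. Lemma 1(a) is the classical comparison of the Iwasawa and Cartan decompositions, and Lemma 3 refines Jacquet's embedding argument [C]. We prove both.

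## 2. The local theorem

Fix an isomorphism $\mathbb C\cong\mathbb C_p$. **Throughout, $|\cdot|$ is the $p$-adic absolute value on $\mathbb C$**, with $|p|=1/p$. A *unit* is a number of absolute value $1$.

Let $F/\mathbb Q_p$ be a finite extension, with integers $\mathcal O$, uniformizer $\varpi$ and valuation $\operatorname{val}$, where $\operatorname{val}\varpi=1$. Put $G=\mathrm{GL}_n(F)$ and $K=\mathrm{GL}_n(\mathcal O)$. Fix $0=d_0<d_1<\dots<d_s=n$, and let $P=LN$ be the block upper triangular group with blocks of sizes $d_j-d_{j-1}$. Then $G=PK$.

Let $Z$ be the centre of $L$. For $r\ge1$ put $K_r=1+\varpi^rM_n(\mathcal O)$ and
$$N_0=N\cap K,\qquad L_0=L\cap K,\qquad L_r=L\cap K_r,\qquad J_r=N_0K_r .$$
Let $\mu$ be the Haar measure on $N$ with $\mu(N_0)=1$. The modulus character $\delta$ of $P$ is defined by $\mu(yXy^{-1})=\delta(y)\mu(X)$.

**Hecke operators.** Put $t_j=\operatorname{diag}(\varpi1_{d_j},1_{n-d_j})$ and $t=t_1\cdots t_s$. If $z$ is a product of $t_j$'s, define
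$$U_zv=\sum_{x\in N_0/zN_0z^{-1}}xz\,v$$
on the $N_0$-fixed vectors of any smooth representation. The sum has $\delta(z)^{-1}$ terms. These operators commute with $L_0$ and satisfy $U_zU_{z'}=U_{zz'}$.

Let $J_r^-$ be the block lower triangular part of $J_r$. Then $J_r=N_0J_r^-$ and $z^{-1}J_r^-z\subset J_r$, so the elements $xz$ above represent $J_rzJ_r/J_r$. Thus $U_z$ acts on $J_r$-fixed vectors as the double coset operator $[J_rzJ_r]$.

**Ordinary vectors.** Fix integers $m_1\ge\dots\ge m_n$ and put
$$u_j=p^{m_1+\dots+m_{d_j}}U_{t_j},\qquad u=u_1\cdots u_s .$$
For an admissible representation $V$, let $V_r^{\rm ord}$ be the sum of the generalized eigenspaces of $u$ on $V^{J_r}$ with unit eigenvalues. Let $e$ be the projection onto it along the other generalized eigenspaces. This projection is compatible with increasing $r$ and with passing to subrepresentations. In particular, it is defined on $V^{N_0}=\bigcup_rV^{J_r}$.

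**Induced representations.** For an irreducible smooth representation $\sigma$ of $L$, let $I(\sigma)$ be the space of smooth functions $f:G\to\sigma$ with
$$f(xlg)=\delta(l)^{1/2}\sigma(l)f(g)\qquad(x\in N,\ l\in L).$$
The group $G$ acts by right translation. Let $\omega$ be the central character of $\rho=\sigma\otimes\delta^{-1/2}$, and put $\beta_j=p^{m_1+\dots+m_{d_j}}\omega(t_j)$. For $N_0$-fixed $f$ we have $(U_zf)(1)=\delta(z)^{-1}f(z)=\omega(z)f(1)$. Hence
$$(u_jf)(1)=\beta_j\,f(1). \tag{1}$$
Call $\sigma$ **normalized** if all the $\beta_j$ are units.

**Theorem A.** *Let $\sigma$ be irreducible, supercuspidal and normalized, and let $\pi$ be a nonzero subrepresentation of $I(\sigma)$. For every $r\ge1$, the map $f\mapsto f(1)$ is an isomorphism of $L_0$-representations*
$$\pi_r^{\rm ord}\xrightarrow{\ \sim\ }\sigma^{L_r}.$$
*Each $u_j$ acts on $\pi_r^{\rm ord}$ as the scalar $\beta_j$, and $e=\lim_k u^{k!}$ on $\pi^{J_r}$.*

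## 3. The maximum principle

Let $\sigma$ be as in Theorem A. Fix $r\ge1$ and write $J=J_r$.

Let $\bar m_j$ be the mean of the $m_i$ with $d_{j-1}<i\le d_j$, so that $\bar m_1\ge\dots\ge\bar m_s$. To an element $g=xlk$, with $x\in N$, $l=(l_1,\dots,l_s)\in L$ and $k\in K$, attach a height and a compact open subgroup of $N$:
$$H(g)=p^{\sum_j\bar m_j\operatorname{val}(\det l_j)}\in\mathbb R_{>0},\qquad N_g=N\cap gJg^{-1}.$$
The height does not depend on the decomposition of $g$. It is right $K$-invariant, and $H(yg)=H(y)H(g)$ for $y\in P$.

Since $\sigma$ is normalized, $H(t_j)=|\omega(t_j)|$. The group $Z$ is generated by the $t_j$ and by $Z\cap K$, on which $\omega$ has finite order. Therefore
$$H=|\omega|\quad\text{on } Z. \tag{2}$$

**Lemma 1.** *Let $z=t^{2r}$, $h\in G$ and $g\in hJzJ$.*

*(a) We have $H(g)\le H(z)H(h)$.*

*(b) If $g\notin PJ$, then $p$ divides $[N_g:N_g\cap N_h]$.*

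*Proof.* Both assertions are unchanged if $g$ and $h$ are multiplied on the left by the same element of $P$.

(a) We may assume $h\in K$. By right $K$-invariance, it then suffices to show that $H(g)\le H(z)$ for $g\in P\cap KzK$. Let $\nu_j(g)$ be the valuation of the lower right minor of $g$ of size $n-d_j$. Summation by parts gives
$$\log_pH(g)=\bar m_1\nu_0(g)-\sum_{j=1}^{s-1}(\bar m_j-\bar m_{j+1})\,\nu_j(g).$$
By Cauchy–Binet, each minor of $g$ is an $\mathcal O$-linear combination of the minors of $z$ of the same size. Among these, the lower right one has the least valuation. So $\nu_j(g)\ge\nu_j(z)$, with equality for $j=0$, and (a) follows.

(b) As $N_g$ is a pro-$p$ group, it suffices to show $N_g\not\subset N_h$. Multiplying $g$ and $h$ on the right by elements of $J$, we may assume $g=hz$. Multiplying on the left, we may also assume $g\in K$.

Since $g\notin PJ$, the matrix $g$ is not block upper triangular modulo $\varpi^r$. So for some $j$ its lower left $(n-d_j)\times d_j$ corner is nonzero modulo $\varpi^r$. The same holds for $g^{-1}$, because the vanishing of this corner defines a subgroup of $\mathrm{GL}_n(\mathcal O/\varpi^r)$. Choose indices $a,a'\le d_j<b,b'$ with
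$$\operatorname{val}\,(g^{-1})_{ba}<r,\qquad \operatorname{val}\,g_{b'a'}<r .$$
Let $x=1+\varpi^rE_{ab'}$, where $E_{ab'}$ is the matrix unit. Then $x\in N\cap K_r\subset N_g$. The $(b,a')$ entry of $h^{-1}xh=z(g^{-1}xg)z^{-1}$ is
$$\frac{z_{bb}}{z_{a'a'}}\;\varpi^r\,(g^{-1})_{ba}\;g_{b'a'} .$$
Its valuation is less than $-2r+r+r+r=r$. This entry lies below the diagonal blocks, so $h^{-1}xh\notin J$. Thus $x\notin N_h$. ∎

**Proposition 2.** *Let $f\in I(\sigma)^J$ be nonzero, with $f(1)=0$ and $U_tf=\lambda f$. Then $|\lambda|<|\omega(t)|$.*

*Proof.* Choose a smooth linear form $\ell$ on $\sigma$ such that $\phi=\ell\circ f$ is nonzero. The function $\phi$ is left $N$-invariant and right $J$-invariant, and it vanishes on $PJ$. Put
$$\psi(g)=\phi(g)/\mu(N_g).$$

*The function $|\psi|/H$ has a maximum.* For $g=xlk$ we have $\mu(N_g)=\delta(l)\mu(N_k)$, so
$$\frac{|\psi(g)|}{H(g)}=\frac{|\ell(\rho(l)f(k))|}{H(l)\,|\mu(N_k)|}.$$
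The right side depends on $k$ only through the finite set $K/J$. As a function of $l$ it is locally constant, and it is $Z$-invariant by (2). It has compact support modulo $Z$ because $\sigma$ is supercuspidal. So it takes finitely many values. Let $h$ be a point where $|\psi|/H$ is largest. Then $\psi(h)\ne0$.

*The eigenvalue equation at $h$.* With $z=t^{2r}$ we have
$$\lambda^{2r}\phi(h)=\sum_{gJ\subset hJzJ}\phi(g).$$
The group $N_h$ permutes these cosets by left multiplication, and $\phi$ is constant on each orbit. The stabilizer of $gJ$ is $N_g\cap N_h$, so its orbit has $\mu(N_h)/\mu(N_g\cap N_h)$ elements. Grouping the terms by orbits and dividing by $\mu(N_h)$ gives
$$\lambda^{2r}\psi(h)=\sum_g\,[N_g:N_g\cap N_h]\;\psi(g), \tag{3}$$
where $g$ runs over representatives of the orbits.

In each nonzero term we have $g\notin PJ$, so the index is divisible by $p$, by Lemma 1(b). By the choice of $h$ and Lemma 1(a),
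$$|\psi(g)|\le\frac{H(g)}{H(h)}\,|\psi(h)|\le H(z)\,|\psi(h)|.$$
The ultrametric inequality applied to (3) now gives
$$|\lambda|^{2r}\le p^{-1}H(z)=p^{-1}|\omega(t)|^{2r}.\qquad ∎$$

## 4. Proof of Theorem A

Put $\beta=\beta_1\cdots\beta_s$. This is a unit, and $u=\beta\,\omega(t)^{-1}U_t$. Evaluation at $1$ is an $L_0$-equivariant map $I(\sigma)^{J_r}\to\sigma^{L_r}$. By (1) it carries $u$ to the scalar $\beta$. Hence its kernel is $u$-stable, and
$$(ef)(1)=f(1)\qquad\text{for all } f\in I(\sigma)^{N_0}. \tag{4}$$

*Injectivity.* By Proposition 2, every eigenvalue of $u$ on the kernel has absolute value less than $1$. So evaluation is injective on $I(\sigma)_r^{\rm ord}$ for every $r$.

*Surjectivity.* Let $\alpha\in\sigma^{L_r}$. The space $\{f(1):f\in\pi\}$ is nonzero and $L$-stable, so it is all of $\sigma$. Choose $f\in\pi$ with $f(1)=\alpha$. Averaging over $N_0$ does not change this value, so we may assume $f\in\pi^{N_0}$.

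There is also a function $f'\in I(\sigma)^{J_r}$ supported on $PJ_r$ with $f'(1)=\alpha$. It is well defined because $P\cap J_r=N_0L_r$ fixes $\alpha$.

By (4), the ordinary vectors $ef$ and $ef'$ both take the value $\alpha$ at $1$. By injectivity at a common level, they are equal. The first lies in $\pi$ and the second is fixed by $J_r$. So this vector lies in $\pi_r^{\rm ord}$ and maps to $\alpha$.

*The remaining assertions.* Injectivity and (1) give $u_j=\beta_j$ on $\pi_r^{\rm ord}$. On $(1-e)\pi^{J_r}$, which lies in the kernel of evaluation, all eigenvalues of $u$ have absolute value less than $1$. Since $\beta^{k!}\to1$ in $\mathbb C_p$, we get $u^{k!}\to e$. ∎

## 5. Marcil's theorems

### The setting

In [M1], $\mathcal K$ is a CM field with complex conjugation $c$. The prime $p$ is unramified in $\mathcal K$, and the places of its maximal real subfield above $p$ split in $\mathcal K$. The unitary similitude group has $p$-adic points
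$$\mathbb Q_p^\times\times\prod_{w\in\Sigma_p}\mathrm{GL}_n(\mathcal K_w),$$
where $\Sigma_p$ contains one place from each conjugate pair above $p$. Let $\Pi$ be a holomorphic cuspidal automorphic representation of dominant weight $\kappa$, and write $\Pi_p=\chi\otimes\bigotimes_w\pi_w$.

Fix $w$, with signature $(a,b)$, so that $a+b=n$. For each embedding $\eta$ of $\mathcal K$ inducing $w$, the weight has non-increasing components $\kappa_\eta\in\mathbb Z^b$ and $\kappa_{\eta c}\in\mathbb Z^a$. Marcil assumes
$$\kappa_{\eta,b}+\kappa_{\eta c,a}\ge n. \tag{W}$$

Take $F=\mathcal K_w$ and $\varpi=p$, and reverse the order of the last $b$ basis vectors. Then Marcil's $P_w$, $I_{w,r}$ and $t_{w,D_w(j)}$ become our $P$, $J_r$ and $t_j$. His normalizing factor $|\kappa'(t_{w,D_w(j)})|_p^{-1}$ becomes $p^{m_1+\dots+m_{d_j}}$, where
$$(m_1,\dots,m_n)=\sum_\eta\big(\kappa_{\eta c,1}-a,\ \dots,\ \kappa_{\eta c,a}-a,\ \ b-\kappa_{\eta,b},\ \dots,\ b-\kappa_{\eta,1}\big).$$
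The last $b$ coordinates change sign because they are dual to the coordinates at $\bar w$. Dominance and (W) say exactly that each summand is non-increasing. So §2 applies, and his operators $u_{w,D_w(j)}$ are our $u_j$.

As in [M1, §3.2], $\Pi$ is *$P$-ordinary* when $\chi$ is unramified and each $\pi_w^{J_r}$ contains, for large $r$, a simultaneous eigenvector of the $u_j$ with unit eigenvalues. Write $u_w$ for the operator $u$ at $w$. The space $\Pi_{p,r}^{P\text{-ord}}$ is the image of $e_P=\lim_k(\bigotimes_wu_w)^{k!}$ on $\bigotimes_w\pi_w^{J_r}$.

Marcil's other standing assumption is:

> **(SC)** For each $w$, the irreducible representations $\sigma$ of $L$ with $\pi_w\hookrightarrow I(\sigma)$ are supercuspidal.

This is [M1, Hypothesis 3.8], which is phrased in terms of an arbitrary choice of one such $\sigma$. The choice is immaterial by uniqueness of supercuspidal support: the supercuspidal pair whose induction contains a given irreducible representation is unique up to conjugacy [BZ, Theorem 2.9]. That standard fact is usually derived from the geometric lemma. Here it serves only to make the hypothesis independent of the choice. It is not needed if one starts from a normalized supercuspidal $\sigma$, as the proof in [M1] does.

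Finally, we recall the definition of the type. By [P, Theorem 1.3], an irreducible supercuspidal representation of $\mathrm{GL}_k(F)$ has a unique type on $\mathrm{GL}_k(\mathcal O)$, and contains it with multiplicity one. Here a type is a smooth irreducible representation contained in the unramified twists of the given representation and in no other irreducible representation. (The case $k=1$ is trivial.) The *BK-type* of a supercuspidal $\sigma$ of $L$ is the tensor product of these types over the blocks. It therefore occurs once in $\sigma|_{L_0}$.

### Choosing the embedding

The argument of [M1] takes $\sigma$ to be normalized; see [M1, Remark 3.11]. This is forced: by (1), if $\sigma$ is not normalized, then every simultaneous eigenvector with unit eigenvalues vanishes at $1$. It is not automatic, since an irreducible principal series of $\mathrm{GL}_2$, for example, is induced from both orderings of its two characters. We therefore check that a normalized choice exists.

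**Lemma 3.** *Let $\pi$ be irreducible, and let $v_0\in\pi^{J_r}$ be a simultaneous eigenvector of the $u_j$ with unit eigenvalues. Then $\pi$ embeds in $I(\sigma)$ for some irreducible normalized $\sigma$.*

*Proof.* Let $q:\pi\to W$ be the quotient by the span of the vectors $xv-v$ with $x\in N$ and $v\in\pi$. Since $G=PK$, the $L$-representation $W$ is generated by the finite set $q(Kv_0)$.

Averaging shows that $q(\pi^{N_0})=W$, and $q$ carries $U_{t_j}$ to $\delta(t_j)^{-1}t_j$. As $\pi^{N_0}$ is a union of finite-dimensional spaces stable under the $U_{t_j}$, the space $W$ is the direct sum of the joint generalized eigenspaces of the $t_j$. These summands are $L$-stable.

Suppose $q(v_0)=0$. Then $v_0$ is a finite sum of vectors $xv-v$, with all the $x$ in one group $t^{-k}N_0t^k$. So $t^kv_0$ has average zero over $N_0$. But that average is $\delta(t)^kU_t^kv_0\neq0$, a contradiction.

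The summand containing $q(v_0)$ is thus nonzero and finitely generated. It has an irreducible quotient, which we write as $\sigma\otimes\delta^{1/2}$. By construction, $\beta_j$ is the $u_j$-eigenvalue of $v_0$, so $\sigma$ is normalized. If $\bar q:\pi\to\sigma\otimes\delta^{1/2}$ is the quotient map, then $v\mapsto(g\mapsto\bar q(gv))$ is a nonzero $G$-map $\pi\to I(\sigma)$. It is injective because $\pi$ is irreducible. ∎

### The result

**Theorem B** ([M1, Theorems 3.10 and 3.13], with explicit level). *Let $\Pi$ be $P$-ordinary, and assume (W) and (SC). Then each $\pi_w$ embeds in $I(\sigma_w)$ for an irreducible normalized supercuspidal $\sigma_w$, which is unique up to isomorphism. For any such embeddings and any $r\ge1$, the following hold.*

1. *An ordinary vector $f\in\pi_w^{J_r}$ is determined by $f(1)$.*
2. *A simultaneous eigenvector $f\in\pi_w^{J_r}$ of the $u_j$ that is not ordinary has $f(1)=0$.*
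3. *Let $X\subset\sigma_w$ be an irreducible $L_0$-subrepresentation on which $L_r$ acts trivially. For each $\alpha\in X$ there is a unique ordinary $f_\alpha\in\pi_w^{J_r}$ with $f_\alpha(1)=\alpha$. The map $\alpha\mapsto f_\alpha$ is an $L_0$-embedding. If $\alpha\ne0$, the support of $f_\alpha$ contains $PJ_r$.*
4. *Let $\tau$ be the tensor product of the BK-types of the $\sigma_w$, a representation of $L_P(\mathbb Z_p)=\prod_wL_{w,0}$. If $\tau$ factors through $L_P(\mathbb Z/p^r\mathbb Z)$, then*
$$\dim\operatorname{Hom}_{L_P(\mathbb Z_p)}\big(\tau,\ \Pi_{p,r}^{P\text{-ord}}\big)=1 .$$
*The space of $P$-ordinary vectors of type $\tau$ is the same for all such $r$, and has dimension $\dim\tau$.*

*Proof.* The embeddings exist by Lemma 3 and (SC), and Theorem A applies to them.

By (4) and injectivity, a vector $f\in\pi_w$ has $f(1)=0$ exactly when $e$ kills its average over $N_0$. This condition does not involve the embedding. The quotient of $\pi_w$ by these vectors is $\sigma_w\otimes\delta^{1/2}$, so $\sigma_w$ is unique.

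Parts 1 and 3 follow from Theorem A. The claim about the support holds because $f_\alpha(xlk)=\delta(l)^{1/2}\sigma_w(l)\alpha$ for $x\in N$, $l\in L$ and $k\in J_r$.

For part 2, a simultaneous eigenvector with $f(1)\neq0$ has eigenvalues $\beta_j$ by (1), and so it is ordinary.

For part 4, Theorem A shows that $e_P$ is the tensor product of the local projections $e$, and that
$$\Pi_{p,r}^{P\text{-ord}}\cong\bigotimes_w\sigma_w^{L_{w,r}}$$
as representations of $L_P(\mathbb Z_p)$. The type $\tau$ occurs exactly once in $\bigotimes_w\sigma_w$. This copy is fixed by $\prod_wL_{w,r}$ precisely when $\tau$ factors through $L_P(\mathbb Z/p^r\mathbb Z)$. For these $r$, the $\tau$-isotypic subspaces of $\Pi_{p,r}^{P\text{-ord}}$ are nested and all have dimension $\dim\tau$, so they coincide. ∎
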